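# A one-page proof that modularity converges along graph limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janson, Lo, McDiarmid, Skeja and Skerman proved that the modularity of a convergent sequence of dense graphs tends to the modularity of the limit graphon. We give a short, self-contained proof. Completing a square writes density times modularity as a sup–min of *linear* functionals of the graphon. Each functional is bounded by four times the cut norm, whatever the number of communities. The proof also gives a sharp Lipschitz bound, an explicit rate of convergence, and an extension to sparse graphs.

## 1. Introduction

### Definitions

Let $G$ be a simple graph with $n$ vertices, $m$ edges, adjacency matrix $A_G$ and degrees $d_v$. Its *modularity* [2] is

$$
q^*(G)=\max_{\mathcal P}\ \frac1{2m}\sum_{S\in\mathcal P}\ \sum_{u,v\in S}\Big(A_G(u,v)-\frac{d_ud_v}{2m}\Big),
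$$

where $\mathcal P$ ranges over all partitions of $V(G)$. If $m=0$, we set $q^*(G)=0$.

A *kernel* on a probability space $\Omega$ is a symmetric integrable function $\Omega^2\to\mathbb R$. A *graphon* is a kernel with values in $[0,1]$. The cut norm and cut distance are

$$
\|K\|_\square=\sup_{0\le f,g\le1}\Big|\iint K(x,y)f(x)g(y)\Big|,
\qquad
\delta_\square(U,W)=\inf_{\varphi,\tau}\|U^\varphi-W^\tau\|_\square .
$$

Here $\varphi,\tau$ are measure-preserving maps from a common probability space, and $U^\varphi(x,y)=U(\varphi(x),\varphi(y))$ is the *pullback* of $U$. We regard $A_G$ as a graphon on $V(G)$ with the uniform measure. The usual step graphon $W_G$ on $[0,1]$ is a pullback of $A_G$.

Let $\Delta_\kappa\subset\mathbb R^\kappa$ be the simplex of probability vectors. A *colouring* is a measurable map $\Psi:\Omega\to\Delta_\kappa$, for any finite $\kappa$. It is *pure* if its values are corners of the simplex, so pure colourings are partitions.

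For a kernel $W\ge0$, put $k_W(x)=\int W(x,y)\,dy$ and $\rho_W=\iint W$. Following [1], define

$$
\hat q(W,\Psi)=\frac1{\rho_W}\iint\Big(W(x,y)-\frac{k_W(x)k_W(y)}{\rho_W}\Big)\langle\Psi(x),\Psi(y)\rangle,
\qquad
\hat q^*(W)=\sup_{\kappa,\Psi}\hat q(W,\Psi).
$$

Both are $0$ if $\rho_W=0$. We write $\rho_G=2m/n^2$ for the density of $A_G$.

### Previous results

We reprove the theorem displayed in the introduction of [1], in the general form given in Section 4.3 there.

**Theorem 1** (Janson, Lo, McDiarmid, Skeja and Skerman). *Let $W$ be a graphon on any probability space, with $\rho_W>0$. Let $G_j$ be simple graphs with $|G_j|\to\infty$ and $\delta_\square(W_{G_j},W)\to0$. Then $q^*(G_j)\to\hat q^*(W)$.*

Klimm, Jones and Schaub [3] introduced graphon modularity, using pure colourings of $[0,1]$. McDiarmid and Skerman [4] proved that the modularity of dense graphs can be estimated by vertex sampling, which implies that the limit exists. Borgs, Chayes, Lovász, Sós and Vesztergombi [5] proved convergence for a large class of partition problems with a fixed number of parts.

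Modularity has two features not covered directly by [5]: the score is nonlinear in the graph, and the number of parts is unbounded. To our knowledge, [1] contains the only previous proof of Theorem 1. It proves continuity for each fixed number of colours and then removes that restriction by a uniform approximation theorem.

### What is new

We replace that two-stage argument by one direct inequality. Put

$$M(W)=\rho_W\,\hat q^*(W).$$

**Theorem 2.** *Let $U,W\ge0$ be kernels on any probability spaces, and let $G$ be a simple graph with $n$ vertices. Then*

$$|M(U)-M(W)|\le4\,\delta_\square(U,W),\tag{a}$$

$$|\rho_G\,q^*(G)-M(W)|\le4\,\delta_\square(W_G,W)+\frac1n.\tag{b}$$

Section 2 proves Theorems 1 and 2 from the definitions, using no result about graph limits or modularity. Section 3 compares this proof with the earlier one. Section 4 shows that the constant $4$ in (a) is optimal and extends Theorem 1 to sparse graphs. The bounds (a) and (b) and the sparse extension do not appear in [1].

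## 2. The proof

For a kernel $K$ and a bounded measurable $\Phi:\Omega\to\mathbb R^\kappa$, write

$$K[\Phi]=\iint K(x,y)\,\langle\Phi(x),\Phi(y)\rangle .$$

This expression is linear in $K$.

**Step 1: complete the square.** Suppose $\rho=\rho_W>0$. For a colouring $\Psi$, let $b=\rho^{-1}\int k_W\Psi\in\Delta_\kappa$. By definition, $\rho\,\hat q(W,\Psi)=W[\Psi]-\rho|b|^2$. So for every $a\in\Delta_\kappa$,

$$
W[\Psi-a]=W[\Psi]-2\rho\langle a,b\rangle+\rho|a|^2=\rho\,\hat q(W,\Psi)+\rho\,|a-b|^2 .
$$

Therefore

$$
M(W)=\sup_{\kappa,\Psi}\ \min_{a\in\Delta_\kappa}W[\Psi-a].\tag{1}
$$

If $\rho_W=0$, both sides of (1) vanish.

**Step 2: use random signs.** We claim that for every kernel $K$, colouring $\Psi$ and $a\in\Delta_\kappa$,

$$
\big|K[\Psi-a]\big|\le4\|K\|_\square.\tag{2}
$$

Choose $\varepsilon\in\{-1,1\}^\kappa$ uniformly at random, and let $f(x)=\langle\varepsilon,\Psi(x)-a\rangle$. Since $\mathbb E\,\varepsilon_i\varepsilon_\ell=\mathbf 1_{i=\ell}$,

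$$K[\Psi-a]=\mathbb E\iint K(x,y)f(x)f(y).$$

Both $\langle\varepsilon,\Psi(x)\rangle$ and $c=\langle\varepsilon,a\rangle$ lie in $[-1,1]$. So the positive and negative parts of $f$ satisfy $f_+\le1-c$ and $f_-\le1+c$. Expanding $f=f_+-f_-$ in both variables gives

$$\Big|\iint K(x,y)f(x)f(y)\Big|\le\big((1-c)+(1+c)\big)^2\|K\|_\square=4\|K\|_\square ,$$

which proves (2).

Now take $K=U-W$, where $U,W\ge0$ are kernels on the same space. A uniform bound on differences survives taking minima and suprema, so (1) and (2) give

$$|M(U)-M(W)|\le4\|U-W\|_\square.\tag{3}$$

**Step 3: change the space.** Let $\varphi:\Omega'\to\Omega$ be measure-preserving, and let $\Psi'$ be a colouring of $\Omega'$. Write $\mathbb E[\Psi'\mid\varphi]=\Psi\circ\varphi$, with $\Psi$ a colouring of $\Omega$.

The kernel $W^\varphi$ depends on each variable only through $\varphi$. So in $W^\varphi[\Psi'-a]$ we may replace $\Psi'$ by $\Psi\circ\varphi$, one variable at a time. This gives $W^\varphi[\Psi'-a]=W[\Psi-a]$ for all $a$.

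Every colouring $\Psi$ of $\Omega$ arises in this way, from $\Psi'=\Psi\circ\varphi$. Hence $M(W^\varphi)=M(W)$ by (1). Applying (3) to common pullbacks of $U$ and $W$ proves (a).

**Step 4: round.** Suppose $m\ge1$. For a colouring $\Psi$ of $V(G)$, separating the diagonal terms gives

$$
\hat q(A_G,\Psi)=\frac1{2m}\sum_{u\ne v}\Big(A_G(u,v)-\frac{d_ud_v}{2m}\Big)\langle\Psi(u),\Psi(v)\rangle-\sum_v\Big(\frac{d_v}{2m}\Big)^2|\Psi(v)|^2 .
$$

The maximum of this expression over pure colourings is $q^*(G)$. The first sum is affine in each $\Psi(v)$, so we can move these vectors one at a time to corners of the simplex without decreasing it. The second sum always lies in $[0,d_{\max}/2m]$. Hence

$$0\le\hat q^*(A_G)-q^*(G)\le\frac{d_{\max}}{2m}.\tag{4}$$

Multiply by $\rho_G=2m/n^2$, and use $M(A_G)=M(W_G)$ from Step 3:

$$0\le M(W_G)-\rho_G\,q^*(G)\le\frac1n.\tag{5}$$

This also holds when $m=0$. Together with (a), it proves (b). ∎

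**Proof of Theorem 1.** Taking $f=g=1$ in the cut norm gives $|\rho_G-\rho_W|\le\delta_\square(W_G,W)$. Since $0\le q^*(G)\le1$, inequality (b) yields

$$
\big|q^*(G)-\hat q^*(W)\big|\le\frac{5\,\delta_\square(W_G,W)+1/n}{\rho_W}.
$$

Along the sequence $G_j$, the right side tends to $0$. ∎

## 3. Comparison and credit

The core of the proof in [1] is the continuity of $\hat q^*$ at positive density (Section 4.2 there). It is obtained in five stages:

1. Express the score through coloured homomorphism densities.
2. Apply a counting lemma to get continuity for $\kappa$ colours, with a constant depending on $\kappa$.
3. Prove a graphon version of the Dinh–Thai theorem [6], that $\kappa$ colours achieve a fraction $1-1/\kappa$ of the optimum.
4. Bound graphon modularity, so that this approximation is uniform.
5. Pass to the uniform limit as $\kappa\to\infty$.

Steps 1 and 2 replace all five. Formula (1) removes the degree function and the division by the density, so no nonlinear term has to be estimated. Bound (2) does not involve $\kappa$, so the number of colours is never truncated. We also need no structure theorem for equivalent graphons, which [1] invokes to prove invariance.

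The individual tools are classical.

- Step 1 is the usual variational characterisation of a mean. Modularity has been written in terms of a covariance or a variance before [7, 8]. Our use of it is to make the objective linear in $W$.
- Choosing random signs amounts to merging the colours at random into two classes, a special case of the random merging in [6] and [1]. Those papers apply merging to the *optimum*, where the loss has to be made small by using many classes. We apply it to the *error* $U-W$, where a constant factor is harmless.
- Steps 3 and 4 are standard conditional-expectation and rounding arguments. They also occur in [1], where the rounding is randomised, and we claim no novelty for them.

## 4. Complements

Nothing from here on is needed for Theorems 1 and 2.

### The constant 4 is optimal

On $\{1,\dots,r\}$ with the uniform measure, let $U(x,y)=\mathbf 1_{x=y}$ and $W\equiv1/r$. Then $M(W)=0$. Giving each point its own colour shows that $M(U)\ge\frac1r(1-\frac1r)$. For $0\le f,g\le1$, the Cauchy–Schwarz inequality gives

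$$\Big|\iint(U-W)(x,y)f(x)g(y)\Big|=\frac1r\,|\operatorname{Cov}(f,g)|\le\frac1{4r}.$$

So any constant valid in (a), even just for graphons, is at least $4(1-1/r)$ for every $r$.

### The limit in terms of partitions

For graphons on $[0,1]$, Theorem 1 also holds with the definition of [3], which allows only pure colourings. In [1] this is deduced from a separate approximation theorem. Here the same proof gives it.

Define $M_{\rm pure}$ like $M$, using only pure colourings. Steps 1 and 2 treat one colouring at a time, so (3) holds for $M_{\rm pure}$. Invertible measure-preserving maps leave $M_{\rm pure}$ unchanged. For graphons on $[0,1]$, such maps suffice in the definition of $\delta_\square$ [9, Theorem 8.13]. So (a) holds for $M_{\rm pure}$ on these graphons.

Finally, $\rho_G\,q^*(G)\le M_{\rm pure}(W_G)\le M(W_G)$, so (5) holds for $M_{\rm pure}$ too. Inequality (b) and Theorem 1 follow as before.

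### Sparse graphs

Section 2 never uses boundedness of the kernels. It therefore applies to the normalised cut convergence of sparse graphs studied in [10].

**Corollary 3.** *Let $G_j$ be simple graphs, each with at least one edge, such that $|G_j|\to\infty$. Let $W\ge0$ be a kernel with $\delta_j:=\delta_\square(W_{G_j}/\rho_{G_j},W)\to0$. Then $q^*(G_j)\to\hat q^*(W)$.*

*Proof.* The normalised kernels have density $1$, so $\rho_W=1$. Scaling a kernel does not change $\hat q^*$. Writing $\theta_j=d_{\max}(G_j)/(2e(G_j))$, we get from (a) and (4) that

$$|q^*(G_j)-\hat q^*(W)|\le4\delta_j+\theta_j .$$

It remains to show that $\theta_j\to0$. In any common pullback, a vertex of maximum degree corresponds to a set $S$ of measure $1/|G_j|$. Test the cut norm with $f=\mathbf 1_S$ and $g=1$, and use $k_W\le t+(k_W-t)_+$. For every $t>0$, this gives

$$\theta_j\le\delta_j+\frac t{|G_j|}+\int(k_W-t)_+ .$$

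Let $j\to\infty$ and then $t\to\infty$. ∎

## Appendix: the Cheeger constant

A sup–min of linear functionals also proves the other convergence theorem announced in the abstract of [1].

For a graphon $W$ and a colouring $\Psi=(\psi_1,\psi_2)$, put

$$C=\iint W(x,y)\psi_1(x)\psi_2(y),\qquad D_i=\int k_W\psi_i,\qquad D=\min(D_1,D_2).$$

Let $h(W)$ be the infimum of $C/D$ over colourings with $D>0$. The Cheeger constant $h(G)$ is the same infimum for $A_G$, over pure colourings.

**Theorem 4** ([1, Section 3.2]). *Suppose that $|G_j|\to\infty$, that $\delta_\square(W_{G_j},W)\to0$, and that $d_{\min}(G_j)\ge c|G_j|$ for some $c>0$ and all large $j$. Then $k_W\ge c$ almost everywhere, and $h(G_j)\to h(W)$.*

*Proof.* Testing the cut norm with $g=1$ and letting $j\to\infty$ gives $\int k_Wf\ge c\int f$ for all $0\le f\le1$. So $k_W\ge c$ almost everywhere. The constant colouring $(\frac12,\frac12)$ shows that $h(W)\le\frac12$.

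For $0<t\le1$, define

$$F_t(W)=\sup_\Psi\ \min_{i=1,2}\,(tD_i-C).$$

Then $F_t(W)>0$ if and only if $h(W)<t$. Define $F_t(G)$ in the same way from pure colourings of $A_G$, so that $F_t(G)>0$ if and only if $h(G)<t$.

Each $tD_i-C$ is linear in the kernel and bounded by twice its cut norm. The argument of Step 3 therefore gives $F_t(A_{G_j})\to F_t(W)$.

Now colour the vertices of an $n$-vertex graph independently, with laws $\Psi(v)$. This preserves $C$, $D_1$ and $D_2$ in expectation. Moreover, $D_1+D_2$ is constant and $\operatorname{Var}D_1\le1/(4n)$. Hence $0\le F_t(A_G)-F_t(G)\le1/(2\sqrt n)$, and so $F_t(G_j)\to F_t(W)$. Applying this to every $t\in(h(W),1]$ gives $\limsup h(G_j)\le h(W)$.

Suppose that $h(G_j)\le s<t:=h(W)$ for infinitely many $j$. For such a large $j$, take an optimal cut, and let $\alpha$ be the fraction of vertices on the side that attains $D$. As in [1], we have $D\ge c\alpha$ and $D/2\le D-C\le\alpha^2$, so $D\ge c^2/2$. Thus $F_t(G_j)\ge(t-s)c^2/2$ infinitely often, which contradicts $F_t(W)\le0$. ∎
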